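# Splitting of the relativistic Maclaurin sequence at every axisymmetric bifurcation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary, axisymmetric, rigidly rotating stars of constant density in general relativity. In the Newtonian limit they include the Maclaurin spheroids, from which axisymmetric branches bifurcate at axis ratios $A_1>A_2>\cdots$. Bardeen predicted in 1971 that relativity breaks the sequence at these points. This prediction underlies the conjectured division of relativistic figures of equilibrium into infinitely many classes. We prove that the splitting occurs at every $A_l$. For large speed of light $c$, the solutions of the Einstein–Euler system near the $l$-th bifurcation point form two disjoint arcs, separated by a gap of exact order $c^{-l}$. We also prove that the post-Newtonian series converges away from these points, and that its first singularity at $A_l$ is a simple pole in the term $c^{-2l}$.

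## 1. Introduction

This paper deals with bodies of constant density $\mu$ that rotate rigidly in general relativity. Such a body is a stationary, axisymmetric, asymptotically flat solution of
$$
\operatorname{Ric}(g)-\tfrac12R(g)\,g=\frac{8\pi G}{c^4}\,T,\qquad T=\big((\mu c^2+p)\,\mathbf u\otimes\mathbf u+p\,g\big)\mathbf 1_{\rm body},
$$
where the pressure $p$ vanishes on the free surface. We choose units in which $\pi G\mu=1$ and the equatorial coordinate radius is $1$. The strength of relativity is then measured by $\lambda=c^{-2}$, and $\lambda=0$ is Newtonian gravity.

For $\lambda=0$, every oblate spheroid with axis ratio $A\in(0,1)$ is a solution. These are the Maclaurin spheroids. Poincaré [13] found that the linearized problem degenerates in the axisymmetric class at a sequence of values
$$A_1=0.17126\ldots,\qquad A_2=0.11160\ldots,\qquad\ldots$$
The branches issuing from these points were computed in [3]. They lead to rings, two-body systems and mass-shedding configurations.

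Chandrasekhar [6] calculated the first post-Newtonian correction to the spheroids and found it singular at $A_1$. Bardeen [4] conjectured that the $l$-th approximation is singular at each of $A_1,\dots,A_l$, and that a gap opens in the relativistic sequence.

The closest work to ours is that of Petroff [12], to whom [2] attributes the statement on singularities. He set up a formal scheme to all orders and carried out four orders explicitly. He showed that the leading shape coefficient at order $l$ is a quotient whose denominator vanishes at $A_l$. The numerator is asserted in [12, §5.3] to be non-zero there. No argument for general $l$ accompanies this assertion, and we know of none.

Assuming that the series converges, Ansorg, Fischer, Kleinwächter, Meinel, Petroff and Schöbel [2] regarded the points $A_l$ as barriers which divide the relativistic solutions into infinitely many classes. They observed the gaps numerically at $A_1$, $A_2$ and $A_3$. The existence theorems of Heilig [9] and Makino [10] concern slowly rotating stars and do not reach these points. To our knowledge, the splitting had not been proved at any $A_l$.

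Here we prove it for every $l$, for exact solutions of the Einstein–Euler system (Theorem 3.1). A Lyapunov–Schmidt reduction leads to an equation $t_1t_2=\delta(\lambda)$. This is the usual scheme of imperfect bifurcation [8]. It was applied in [7] to the first resonance of the Kirchhoff ellipses, where the decisive coefficient can be computed directly. Our coefficient lies at the $l$-th post-Newtonian order, with $l$ arbitrary. We show that it is non-zero in three steps.

1. By Ward's factorization method [14], it is a rational function, with rational coefficients, of the spheroidal parameter $\xi$ and of $\operatorname{arccot}\xi$.
2. At the bifurcation point, $\xi$ is transcendental. The coefficient can therefore vanish only if it vanishes on a whole algebraic curve.
3. This curve has a complex point at which the star degenerates to a needle. There the problem becomes a recursion with positive terms.

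Section 2 collects the equations and special functions. Section 3 states the main result and sets up the functional. Step 1 is carried out in Section 4, and steps 2 and 3 in Section 5. The theorem is proved in Section 6, and Section 7 contains final comments.

## 2. Tools for the analysis

### 2.1. Notation

We work in the meridional plane $(\rho,z)\in\mathbb R^2$. Unless stated otherwise, functions are even in $\rho$ and in $z$. We write
$$\Delta_d=\partial_\rho^2+\frac{d-2}{\rho}\partial_\rho+\partial_z^2$$
for the axisymmetric Laplacian of $\mathbb R^d$. The Legendre polynomials are $P_\nu$, and $H_\nu=1+\frac12+\dots+\frac1\nu$. Throughout, $l\ge1$ and $n=2l+2$.

### 2.2. Spheroidal harmonics

Oblate coordinates with focal radius $a$ are defined by
$$
\rho^2=(1+\xi^2)(a^2-Y^2),\qquad z=\xi Y .
$$
In these coordinates, $(a^2\xi^2+Y^2)\Delta_3=\partial_\xi(1+\xi^2)\partial_\xi+\partial_Y(a^2-Y^2)\partial_Y$. Set
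$$
\mathsf P_\nu(Y)=a^\nu P_\nu(Y/a),\qquad p_\nu(\xi)=i^{-\nu}P_\nu(i\xi),\qquad q_\nu(\xi)=p_\nu(\xi)\int_\xi^\infty\frac{dt}{(1+t^2)p_\nu(t)^2}.
$$
The polynomial $p_\nu$ has non-negative coefficients. With $L=\operatorname{arccot}\xi$, we have $q_\nu-(-1)^\nu p_\nu L\in\mathbb Q[\xi]$ and
$$
(1+\xi^2)(p_\nu'q_\nu-p_\nu q_\nu')=1,\qquad (1+\xi^2)^2(p_\nu'q_\nu''-p_\nu''q_\nu')=\nu(\nu+1).\tag{2.1}
$$
The functions $p_\nu\mathsf P_\nu$ and $q_\nu\mathsf P_\nu$ are annihilated by $\Delta_3$. The functions $p_\nu'\mathsf P_\nu'$ and $q_\nu'\mathsf P_\nu'$ are annihilated by $\Delta_5$. Those built from $p_\nu$ belong to $\mathbb Q[\rho^2,z,a^2]$.

The functions $\xi$ and $\operatorname{arccot}\xi$ are algebraically independent. Polynomial identities between them therefore remain true when $L$ is any other primitive of $-1/(1+\xi^2)$.

The spheroid $\xi=\xi_0$ has axis ratio $A=\xi_0(1+\xi_0^2)^{-1/2}$ and equation
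$$\rho^2=S_0(z):=(1+\xi_0^2)(a^2-z^2/\xi_0^2).$$
Its Newtonian potential solves $\Delta_3U=4$ inside. For a suitable constant $C_0$, Maclaurin's solution reads
$$
U-\tfrac12\kappa_0\rho^2-C_0=2\xi_0^2q_1(\xi_0)\big(\rho^2-S_0(z)\big),\qquad \kappa_0=2-2(1+3\xi_0^2)q_1(\xi_0),\tag{2.2}
$$
where $\kappa_0$ is the square of the angular velocity.

Now move the surface to $\rho^2=S_0+\delta S$, with $\delta S=\mathsf P_\nu(z/\xi_0)$. To first order, $(1+\xi^2)\partial_\xi\delta U$ jumps by $2\xi_0\,\delta S$ across the spheroid. By (2.1), $\delta U=-2\xi_0p_\nu q_\nu\,\delta S$ on the spheroid. Combined with (2.2), this shows that the surface value of $U-\frac12\kappa_0\rho^2$ varies by
$$
2\xi_0D_\nu(\xi_0)\,\delta S,\qquad D_\nu:=p_1q_1-p_\nu q_\nu\in\mathbb Q[\xi,L].\tag{2.3}
$$

**Lemma 2.1.** *The function $D_{2l+2}$ has exactly one zero $\xi_l$ in $(0,\infty)$. This zero is simple, and $\xi_1>\xi_2>\cdots$. Moreover $\xi_l$ is transcendental, and $\operatorname{arccot}\xi_l=\mathcal L(\xi_l)$, where $\mathcal L\in\mathbb Q(\xi)$ is defined by $D_n(\xi,\mathcal L(\xi))=0$.*

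*Proof.* The first assertions are classical. One has
$$(D_n/p_n^2)'=(\xi^2/p_n^2)'\,q_1/p_1,$$
and $p_n/\xi$ is strictly convex and tends to infinity at $0$ and at $\infty$. So $D_n/p_n^2$ increases from a negative value, and then decreases to $0$. It therefore has one zero, which is simple.

The quantity $(1+\xi^2)(p_{n+2}'p_n-p_{n+2}p_n')$ vanishes at $0$ and is increasing. Hence $p_{n+2}/p_n$ increases, and the integral defining $q_\nu$ gives $p_{n+2}q_{n+2}<p_nq_n$. This orders the zeros.

Finally, $D_n$ is affine in $L$ with slope $-(\xi^2+p_n^2)\neq0$, which defines $\mathcal L$. If $\xi_l$ were algebraic, then $L=\mathcal L(\xi_l)\ne0$ and $e^{2iL}=(\xi_l+i)/(\xi_l-i)$ would both be algebraic. This contradicts the Hermite–Lindemann theorem. ∎

We put $A_l=\xi_l(1+\xi_l^2)^{-1/2}$.

### 2.3. Field and boundary equations

Write the metric as
$$
g=-c^2e^{2\lambda U}dt^2+e^{-2\lambda U}\big(W^2(d\varphi-\lambda\Omega w\,dt)^2+\gamma\big).
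$$
Here $\gamma$ is a metric on the meridional plane, $W$ is odd in $\rho$, and $\Omega$ is the angular velocity. Put $\kappa=\Omega^2$ and
$$
V=\kappa W^2e^{-4\lambda U}(1-\lambda w)^2,\qquad \mathcal B=U-C+\frac{\log(1-\lambda V)}{2\lambda},
$$
$$
\varpi=\frac{e^{-\lambda\mathcal B}-1}{\lambda},\qquad N=e^{-2\lambda U}\frac{1+\lambda\varpi}{1-\lambda V}.
$$
Euler's equation says that $p=\mu\varpi$ for some constant $C$. If $\mathcal D$ is the section of the body, the boundary equation is therefore
$$\mathcal B=0\quad\text{on }\partial\mathcal D.$$

With all operators taken with respect to $\gamma$, Einstein's equations are (see [5, 11])
$$
\operatorname{div}(W\nabla U)=\tfrac12\lambda^2\kappa W^3e^{-4\lambda U}|\nabla w|^2+4W\big(N(1+\lambda V)+2\lambda\varpi e^{-2\lambda U}\big)\mathbf 1_{\mathcal D},\tag{2.4}
$$
$$
\operatorname{div}(W^3e^{-4\lambda U}\nabla w)=-16W^3e^{-4\lambda U}N(1-\lambda w)\mathbf 1_{\mathcal D},\tag{2.5}
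$$
$$
\Delta_\gamma W=16\lambda^2\varpi e^{-2\lambda U}W\,\mathbf 1_{\mathcal D},\tag{2.6}
$$
$$
\mathcal R:=-K_\gamma+\lambda^2|\nabla U|^2-\tfrac34\lambda^3\kappa W^2e^{-4\lambda U}|\nabla w|^2-8\lambda^2(\varpi e^{-2\lambda U}+NV)\mathbf 1_{\mathcal D}=0,\tag{2.7}
$$
$$
\mathcal T:=\big[\nabla^2W+2\lambda^2W\,dU\otimes dU-\tfrac12\lambda^3\kappa W^3e^{-4\lambda U}dw\otimes dw\big]^{\rm tf}=0.\tag{2.8}
$$
Here $K_\gamma$ is the Gauss curvature and "tf" denotes the trace-free part. The fields are $C^1$ across $\partial\mathcal D$, and regularity of the axis means $|\nabla W|=1$ there.

If (2.4)–(2.6) hold, the Bianchi identity takes the form
$$
\operatorname{div}\mathcal T=-\mathcal R\,dW\qquad\text{away from }\partial\mathcal D.\tag{2.9}
$$
This can be checked directly from the definition of $\varpi$ and the two formulas
$$\operatorname{div}[\nabla^2W]^{\rm tf}=\tfrac12d\Delta_\gamma W+K_\gamma dW,\qquad \operatorname{div}[f\,d\phi\otimes d\phi]^{\rm tf}=\operatorname{div}(f\nabla\phi)\,d\phi-\tfrac12|\nabla\phi|^2df.$$

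## 3. Relativistic stars close to the Maclaurin spheroids

### 3.1. Main result

By a *star* we mean a solution of the above problem that is symmetric about the equatorial plane, written in isothermal coordinates, and normalized to have equatorial radius $1$. Its polar radius is the axis ratio $A$. Closeness is measured in the spaces of Section 3.2.

**Theorem 3.1.**

1. *Let $A\in(0,1)$ differ from all the $A_l$. For small $\lambda\geq 0$ there is exactly one star of axis ratio $A$ close to the corresponding Maclaurin spheroid. It depends analytically on $(\lambda,A)$.*

2. *Let $l\ge1$. There are $\lambda_*,t_*>0$ such that the stars with $0\le\lambda<\lambda_*$ in a neighbourhood of the spheroid $A_l$ are parametrized, analytically and one-to-one, by*
$$
\{(\lambda,t_1,t_2):\ |t_1|,|t_2|<t_*,\ \ t_1t_2=\delta(\lambda)\},\qquad \delta(\lambda)=\delta_l\lambda^l+O(\lambda^{l+1}),\quad \delta_l\ne0 .
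$$
*For $\lambda=0$, the line $t_2=0$ is the Maclaurin sequence and the line $t_1=0$ is the bifurcating Newtonian branch.*

3. *In the Taylor series in $\lambda$ of the star in (1), the coefficients of order less than $l$ extend analytically to $A=A_l$. The coefficient of order $l$ of the shape has a simple pole there.*

**Remark 3.2.** For each small $\lambda>0$, the stars in (2) form two disjoint analytic arcs, at a distance comparable to $\lambda^{l/2}=c^{-l}$. Each arc follows one half of the Maclaurin sequence and then turns onto one half of the other Newtonian branch. Since $\delta(\lambda)$ keeps its sign, no path of stars with $\lambda>0$ in this neighbourhood joins the two sides, even if $\lambda$ varies along the path. This is the barrier predicted in [2, 4].

### 3.2. Function spaces

Fix $\theta\in(0,1)$. Let $\mathcal Y$ be the space of $C^{2,\theta}$ functions on the unit circle that are even in $\rho$ and $z$. We expand them in the $P_\nu(\eta)$, with $\nu$ even, where $\eta$ is the vertical coordinate. Let $\mathcal X\subset\mathcal Y$ consist of the functions that vanish at the poles and at the equator.

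Given a small $h\in\mathcal X$, extend it homogeneously of degree $0$ and multiply it by a fixed radial cut-off that equals $1$ near the circle. Call the result $\tilde h$. The body $\mathcal D$ is the image of the unit disc under
$$\Phi(\rho,z)=(1+\tilde h)(\rho,Az).$$

For $2\le d\le5$, let $\mathcal Z_d$ be the space of axisymmetric $C^1$ functions on $\mathbb R^d$ that are $C^{2,\theta}$ up to the unit sphere from both sides. At infinity we use the usual weighted Hölder norm of order $r^{5/2-d}$. Let $\mathcal Z_d'$ be the analogous piecewise $C^\theta$ space of order $r^{1/2-d}$. The local Hölder regularity of a function that is even in $\rho$ does not depend on $d$.

By standard potential theory, the pull-back of $\Delta_d$ by $\Phi$ is an isomorphism $\mathcal Z_d\to\mathcal Z_d'$ for $d=3,4,5$. For $d=2$ it is onto, and its kernel consists of the constants.

### 3.3. Regularity of the functional

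In isothermal coordinates, $\gamma=e^{2\zeta}(d\rho^2+dz^2)$ and $W=\rho B$. Equations (2.4)–(2.7) become
$$
\begin{aligned}
\Delta_3U&=-B^{-1}\nabla B\cdot\nabla U+\tfrac12\lambda^2\kappa\rho^2B^2e^{-4\lambda U}|\nabla w|^2+(\cdots)\mathbf 1_{\mathcal D},\\
\Delta_5w&=(4\lambda\nabla U-3B^{-1}\nabla B)\cdot\nabla w+(\cdots)\mathbf 1_{\mathcal D},\\
\Delta_4B&=16\lambda^2\varpi e^{2\zeta-2\lambda U}B\,\mathbf 1_{\mathcal D},\\
\Delta_2\zeta&=-\lambda^2|\nabla U|^2+\tfrac34\lambda^3\kappa\rho^2B^2e^{-4\lambda U}|\nabla w|^2+\lambda^2(\cdots)\mathbf 1_{\mathcal D}.
\end{aligned}\tag{3.1}
$$
The omitted factors are analytic functions of $\lambda,\kappa,C,\rho^2$ and of the values of the fields. We add the condition $\zeta(0)=\log B(0)$. The use of Laplacians in several dimensions, and the a posteriori verification of the constraints, are familiar from [1, 10].

**Proposition 3.3.** *Near $\lambda=0$ and any Maclaurin spheroid, (3.1) has a locally unique solution with*
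$$(U,w,B-1,\zeta)\circ\Phi\in\mathcal Z_3\times\mathcal Z_5\times\mathcal Z_4\times\mathcal Z_2,$$
*and this solution is analytic in $(\lambda,A,h,\kappa,C)$. For $\lambda\ge0$, the zeros of the analytic map*
$$
\mathcal F(\lambda,A,h,\kappa,C)=\mathcal B\circ\Phi\big|_{\rm circle}\in\mathcal Y
$$
*are exactly the nearby stars.*

*Proof.* The exterior right-hand sides for $U$, $w$ and $\zeta$ are $O(r^{-4})$, $O(r^{-5})$ and $O(r^{-3})$. After pull-back, (3.1) is thus an analytic equation from the spaces $\mathcal Z_d$ to the spaces $\mathcal Z_d'$.

At $\lambda=0$ its solution is $B=1$, $\zeta=0$, $\Delta_3U=4\cdot\mathbf 1_{\mathcal D}$, $\Delta_5w=-16\cdot\mathbf 1_{\mathcal D}$. The linearization there is triangular in the order $B,\zeta,U,w$, hence invertible. The implicit function theorem gives the first claim.

Every nearby star is a zero of $\mathcal F$. Conversely, suppose $\mathcal F=0$. The fields are smooth off $\partial\mathcal D$. By (2.9), $\mathcal T$ is divergence-free there, so it corresponds to a holomorphic quadratic differential.

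Since $\varpi=0$ on $\partial\mathcal D$, the source of $B$ is Hölder continuous across the surface. So $B\in C^{2,\theta}$ and $\mathcal T$ is continuous. The differential is therefore entire. It tends to $0$ at infinity, so $\mathcal T=0$.

On the axis, $\mathcal T_{\rho z}=0$ reads $\partial_z(\zeta-\log B)=0$, which gives regularity of the axis. Next, $\zeta=c_1\log r+c_2+o(1)$ at infinity, and $\zeta=\log B\to0$ along the axis. Hence $\zeta\to0$ and the metric is asymptotically flat. Finally, $\varpi>0$ in $\mathcal D$ by (2.2) and $C^1$ closeness. ∎

### 3.4. Spectral study

**Proposition 3.4.** *At the spheroid with parameter $\xi$, the derivative of $\mathcal F$ in $(h,\kappa,C)\in\mathcal X\times\mathbb R^2$ is*
$$
\Big(\sum_\nu h_\nu P_\nu,\ \dot\kappa,\ \dot C\Big)\longmapsto\sum_\nu4\xi D_\nu(\xi)\,h_\nu P_\nu-\tfrac12\dot\kappa(1-\eta^2)-\dot C .\tag{3.2}
$$
*It is an isomorphism unless $\xi$ is one of the $\xi_l$. At $\xi_l$, its kernel is spanned by a vector with $h_n\neq0$, and its range consists of the functions with no $P_n$ component.*

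*Proof.* The formula is (2.3) with $\delta S=2h$. On $\mathcal Y$, the operator acting on $h$ is the sum of $4\xi^2q_1(\xi)\operatorname{Id}$ and a single layer potential, which is compact. Since $\mathcal X$ has codimension two in $\mathcal Y$, the map (3.2) is Fredholm of index zero.

The components $h_0,h_2$ are determined by the others, and $(\dot\kappa,\dot C)$ account for the components $P_0,P_2$ of the image. Lemma 2.1 gives the rest. ∎

Part (1) of Theorem 3.1 now follows from the analytic implicit function theorem.

## 4. Algebraic structure of the post-Newtonian expansion

In this section we construct a formal solution in the gauge $W=\rho$, and determine the ring in which its coefficients lie. The polynomial ansatz for the surface in spheroidal coordinates goes back to [4, 12].

### 4.1. The vacuum field

For $W=\rho$ and conformally Euclidean $\gamma$, the vacuum equations are equivalent to the Ernst system [11]
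$$
\Delta_3u=-\tfrac12e^{-4u}|\nabla\chi|^2,\qquad \Delta_3\chi=4\nabla u\cdot\nabla\chi .\tag{4.1}
$$
In matrix form this is $\operatorname{div}_3(\nabla\mathbf J\,\mathbf J^{-1})=0$, where
$$\mathbf J=e^{-2u}\begin{pmatrix}1&\chi\\ \chi&e^{4u}+\chi^2\end{pmatrix}.$$
Solving (4.1) iteratively by quadratures could produce logarithms and polylogarithms. The next lemma shows that only powers of $L$ are needed.

**Lemma 4.1.** *Let $u_\nu$ ($\nu$ even) and $\chi_\nu$ ($\nu$ odd) be indeterminates. There is a formal power series solution of (4.1),*
$$
u=\sum u_\nu q_\nu\mathsf P_\nu+(\text{terms at least quadratic in the }\chi_\nu),\qquad \chi=\sum\chi_\nu q_\nu\mathsf P_\nu+(\text{nonlinear terms}),
$$
*with the following properties.*

1. *The coefficient of a monomial of degree $d$, whose indices add up to $m$, lies in $\mathbb Q[\xi,L,a,Y]$. It is homogeneous of degree $m$ in $(a,Y)$ and has degree at most $d$ in $L$.*
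2. *The series $u$ is even, and $\chi$ is odd, both under $Y\mapsto-Y$ and under $(\chi_\nu)\mapsto(-\chi_\nu)$.*
3. *For $L=\operatorname{arccot}\xi$, the coefficients of $u$ are $O(\xi^{-1})$ and those of $\chi$ are $O(\xi^{-2})$ as $\xi\to\infty$.*

*Proof.* At first we allow indeterminates $u_\nu,\chi_\nu$ for all $\nu\ge0$.

*Step 1: a matrix function of one variable.* Put
$$
\mathbf H(k)=\sum_\nu(-a)^\nu p_\nu(k/a)\begin{pmatrix}-2u_\nu&\chi_\nu\\ \chi_\nu&2u_\nu\end{pmatrix},\qquad \mathbf M(k)=e^{\mathbf K}\,e^{\operatorname{arccot}(k/a)\mathbf H}\,e^{\mathbf K}.
$$
The series $\mathbf K$ is symmetric and trace-free, with coefficients in $\mathbb Q[k,a]$. It is chosen degree by degree so that $\mathbf M=I+O(1/k)$ as $k\to\infty$. This is possible because, at each degree, the polynomial part to be removed is symmetric, and is trace-free since $\det\mathbf M=1$.

*Step 2: Ward's construction.* For $\rho,z>0$, substitute $k=z+\frac\rho2(\tau^{-1}-\tau)$ with $|\tau|=1$. Degree by degree, there is a unique factorization
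$$\mathbf M=\mathbf F_-\,\mathbf J\,\mathbf F_+ .$$
Here $\mathbf F_+=I+O(\tau)$ is holomorphic in the unit disc, $\mathbf F_-=I+\mathbf F_1\tau^{-1}+\cdots$ is holomorphic outside it, and $\mathbf J$ does not depend on $\tau$. By uniqueness and the symmetry $\tau\mapsto-1/\tau$, the matrix $\mathbf J$ is symmetric with determinant $1$.

The two vector fields
$$\partial_\rho+\tau\partial_z+\rho^{-1}\tau\partial_\tau,\qquad \partial_z-\tau\partial_\rho+\rho^{-1}\tau^2\partial_\tau$$
annihilate $k$. Apply them to $\mathbf J\mathbf F_+=\mathbf F_-^{-1}\mathbf M$, multiply on the right by the inverse, and compare constant terms in $\tau$. This gives
$$\mathbf J_\rho\mathbf J^{-1}=-\partial_z\mathbf F_1,\qquad \mathbf J_z\mathbf J^{-1}=\rho^{-1}\partial_\rho(\rho\mathbf F_1).$$
So $\mathbf J$ solves the Ernst system.

The linear part of $\mathbf J$ is the mean over $\tau$ of the linear part of $\mathbf M$. The mean of $a^\nu q_\nu(k/a)$ is the harmonic function with these axis values, namely $q_\nu\mathsf P_\nu$. Since $\mathbf M-I=O(1/k)$, we also get $\mathbf J-I=O(1/\xi)$.

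*Step 3: the coefficients.* With $t_\pm=(\xi\mp i)(a-Y)/\rho$ we have
$$k\pm ia=\tfrac12(\xi\pm i)(a+Y)(1-t_\pm\tau)(1+t_\pm/\tau),\qquad |t_\pm|<1 .$$
Therefore
$$
\operatorname{arccot}(k/a)=\psi(-1/\tau)+L+\psi(\tau),\qquad \psi(\tau)=-\sum_{j\ge1}\frac{\operatorname{Im}\big((\xi-i)^j\big)}{j}(a-Y)^j\Big(\frac\tau\rho\Big)^j .
$$
It follows that
$$\mathbf M=\big[e^{\mathbf K}e^{\psi(-1/\tau)\mathbf H}\big]\,e^{L\mathbf H}\,\big[e^{\psi(\tau)\mathbf H}e^{\mathbf K}\big].$$

Let $\mathbb A=\mathbb Q[\xi,a,Y]$, and note that $\rho^2,z\in\mathbb A$. Each coefficient of the last bracket is a Laurent series in $\tau/\rho$ over $\mathbb A$, with finite principal part. So this bracket factors as $\boldsymbol\Pi_-\mathbf F_+'$, where $\mathbf F_+'=I+O(\tau)$ and $\boldsymbol\Pi_-$ has coefficients in $\mathbb A[\rho/\tau]$. By transposition, the first bracket equals $\mathbf F_-'\boldsymbol\Pi_+$, where $\boldsymbol\Pi_+$ has coefficients in $\mathbb A[\rho\tau]$.

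Thus $\mathbf J$ is also the middle factor of $\boldsymbol\Pi_+e^{L\mathbf H}\boldsymbol\Pi_-$. The coefficients of this product lie in $\mathbb A[L][\rho\tau,\rho/\tau]$. This ring is stable under the projections onto positive and negative powers of $\tau$, and its $\tau$-independent part is $\mathbb A[L]$. The factorization stays in the ring, and it respects homogeneity and the bound on the degree in $L$. This proves (1).

*Step 4: parity.* Conjugation by $\operatorname{diag}(1,-1)$ gives the parity in the $\chi_\nu$. If all $\chi_\nu$ vanish, the matrices are diagonal and $u$ is linear.

To obtain the parity in $Y$, start with $u_\nu=0$ for odd $\nu$ and $\chi_\nu=0$ for even $\nu$. Suppose the parity holds below degree $d$. By (4.1), the part of wrong parity in degree $d$ is harmonic. It is polynomial in $Y$ and decays, so it is a rational combination of the $a^{m-\nu}q_\nu\mathsf P_\nu$. We cancel it by adding terms of degree $d$ to the discarded indeterminates. This preserves all the properties already obtained.

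Finally, (4.1) shows that the coefficient of $\xi^{-1}$ in $\chi$ does not depend on $Y$. It is odd in $Y$, so it vanishes. ∎

The metric functions are recovered from the standard formulas
$$
\mathfrak a=\int_Y^a(1+\xi^2)e^{-4u}\chi_\xi\,dY,\qquad e^{-2\lambda U}=e^{-2u}-e^{2u}\frac{\mathfrak a^2}{\rho^2},\qquad \lambda^{3/2}\Omega w=e^{2\lambda U+2u}\frac{\mathfrak a}{\rho^2}.\tag{4.2}
$$
By parity, $\mathfrak a$ is divisible by $a^2-Y^2$. So the only denominators in (4.2) are powers of $1+\xi^2$. The linear part of $\lambda^{3/2}\Omega w$ is $\sum\chi_\nu q_\nu'\mathsf P_\nu'/(\nu(\nu+1))$, and $w=O(\xi^{-3})$.

We substitute
$$
u_\nu=\lambda\sum_{j\geq0}\lambda^ja^{2j+2-\nu}u_{\nu,j},\qquad \chi_\nu=\lambda^{3/2}\Omega\sum_{j\geq0}\lambda^ja^{2j+3-\nu}\chi_{\nu,j},
$$
keeping only non-negative powers of $a$. Then $U$ and $w$ become power series in $\lambda$ that involve $\Omega$ only through $\kappa$.

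### 4.2. The formal star

Inside the body we take $W=\rho$ and $\gamma=E(b^{-1}d\rho^2+b\,dz^2)$. Outside we take $b=1$. Let the surface be $\rho^2=S(z)$.

Equation (2.6), the diagonal part of (2.8), and regularity of the axis then give
$$
\begin{aligned}
b&=1-8\lambda^2\int_{\rho^2}^{S(z)}Ee^{-2\lambda U}\varpi\,d(\rho^2),\\
\log E&=\log b(0,z)+\int_0^\rho\Big[2\lambda^2\rho\big(U_\rho^2-b^{-2}U_z^2\big)-\tfrac12\lambda^3\kappa\rho^3e^{-4\lambda U}\big(w_\rho^2-b^{-2}w_z^2\big)\Big]d\rho .
\end{aligned}\tag{4.3}
$$
Together with (2.4) and (2.5), these imply the remaining interior equations. Indeed, the $z$ component of (2.9) reads $\partial_\rho(b\,\mathcal T_{\rho z})=0$. On the axis $\mathcal T_{\rho z}=0$, because $E=b$ there. Hence $\mathcal T=0$, and then $\mathcal R=0$ by (2.9).

We describe the surface by $\xi=X(z)$, so that $S=(1+X^2)(a^2-z^2/X^2)$. We seek
$$
X=\xi_0+\sum_{j\ge1}\lambda^j\sum_{m=1}^jX_{j,m}\,z^{2m}a^{2j-2m}.
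$$
Give $a,\rho,z,Y$ weight $1$ and $\lambda$ weight $-2$. We require $U,w,C$ to have weight $2$, and $b,E,\kappa$ to have weight $0$. Inside the body, the coefficients of the powers of $\lambda$ are to be polynomials in $\rho^2,z^2,a^2$.

The matching conditions are the continuity of $U,\ U_\xi,\ w,\ w_\xi$ at $\xi=X(z)$, $Y=z/X(z)$. They involve $L$ only through its Taylor series at $\xi_0$, whose constant term $L_0$ we treat as an independent variable.

**Proposition 4.2.** *There is a formal solution of the field equations and matching conditions, modulo $\lambda^{l+1}$, with coefficients in*
$$
\mathbb K=\mathbb Q\big[\xi_0^{\pm1},\ (1+\xi_0^2)^{-1},\ L_0,\ D_4^{-1},D_6^{-1},\dots,D_{n-2}^{-1}\big],
$$
*such that on the surface*
$$
\mathcal B=\lambda^l\,\mathfrak c(\xi_0,L_0)\,\mathsf P_n(Y)+O(\lambda^{l+1})\qquad\text{for some }\mathfrak c\in\mathbb K .
$$

*Proof.* First let $X,\kappa,C$ be prescribed. At order $\lambda^j$, the coefficients of $b$ and $E$ are given by (4.3) in terms of lower orders. Equations (2.4) and (2.5) give $\Delta_3U_j$ and $\Delta_5w_j$ as known homogeneous polynomials of degree $2j$. We take the polynomial particular solutions that vanish on the axis.

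The resulting jumps across the surface are even homogeneous polynomials of degree $2j+2$ in $(a,z)$. Put $Y=z/\xi_0$. Expand the jumps for $U$ in the $a^{2j+2-\nu}\mathsf P_\nu$, and those for $w$ in the $a^{2j+3-\nu}\mathsf P_\nu'$.

For each $\nu$, the two jumps are removed by an interior harmonic and by the exterior constant $u_{\nu,j}$ or $\chi_{\nu,j}$. The determinants of these $2\times2$ systems are given by (2.1), and they are units of $\mathbb K$.

Next we choose $X,\kappa,C$. Order zero is (2.2). For $j\geq1$, the coefficient $\mathcal B_j$ of the surface value of $\mathcal B$ is an even homogeneous polynomial of degree $2j+2$. The new unknowns enter it only through the Newtonian linearization (2.3), with
$$\delta S=2(\xi_0a^2+z^2/\xi_0^3)\sum_mX_{j,m}z^{2m}a^{2j-2m},$$
and through the term $-\frac12\kappa_j\rho^2-C_j$.

The components $\mathsf P_4,\dots,\mathsf P_{2j+2}$ of $\delta S$ depend on $X_{j,1},\dots,X_{j,j}$ through an invertible triangular matrix. For $j<l$ we can therefore cancel these components of $\mathcal B_j$, dividing by $D_4,\dots,D_{2j+2}$. We then cancel the components $\mathsf P_0,\mathsf P_2$ with $\kappa_j$ and $C_j$.

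For $j=l$ we put $X_{l,l}=0$ and cancel every component except $\mathsf P_n$. By homogeneity, its coefficient does not involve $a$. ∎

## 5. Non-vanishing of the obstruction

The aim of this section is the following result.

**Proposition 5.1.** *For every $l\ge1$, one has $\mathfrak c(\xi_l,\operatorname{arccot}\xi_l)\neq0$.*

### 5.1. Reduction to a slender limit

By Lemma 2.1, none of $D_4,\dots,D_{n-2}$ vanishes at $\xi_l$. The number in question is thus the value of $\mathfrak c(\xi,\mathcal L(\xi))\in\mathbb Q(\xi)$ at a transcendental point. It suffices to prove that this rational function is not identically zero. We examine it as $\xi_0\to i$, with $L_0=\mathcal L(\xi_0)$.

Since $\mathfrak c$ does not involve $a$, we may set $a=0$ in the whole construction. Then $\kappa=\kappa_0$ and $C=0$. Put
$$x=-i\xi,\qquad r=iY,\qquad \Lambda=iL .$$
Then $z=xr$, $\rho^2=(1-x^2)r^2$ and $\Lambda'(x)=1/(1-x^2)$. Up to constant factors, the $\Delta_3$-harmonics become $r^\nu P_\nu(x)$ and $r^\nu Q_\nu(x)$. Here $Q_\nu=P_\nu\Lambda-R_\nu$, where $R_\nu$ is a polynomial with $R_\nu(1)=H_\nu$.

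Take $x_0=\sqrt{1-\varepsilon}$ and let $\varepsilon\downarrow0$. Since $P_\nu(x_0)=1-\frac14\nu(\nu+1)\varepsilon+O(\varepsilon^2)$, we have
$$
\xi_0D_\nu=x_0(P_1Q_1-P_\nu Q_\nu)=\Big(\tfrac12(\nu-1)(\nu+2)+O(\varepsilon)\Big)\varepsilon\Lambda_0+H_\nu-1+O(\varepsilon).
$$
The condition $D_n=0$ therefore gives
$$
\alpha_\varepsilon:=-\varepsilon\Lambda_0=\alpha+O(\varepsilon),\qquad \alpha=\frac{2(H_n-1)}{(n-1)(n+2)}>0 .
$$
Consequently
$$
\xi_0D_{2j+2}=d_j+O(\varepsilon),\qquad d_j=H_{2j+2}-1-\alpha(2j+1)(j+2).
$$
The ratio $(H_\nu-1)/(\nu-1)$ is the mean of $\frac12,\dots,\frac1\nu$, so it decreases with $\nu$. Hence
$$
d_j>0\quad(1\le j<l),\qquad d_l=0 .\tag{5.1}
$$
Formula (2.2) gives
$$
\varepsilon\kappa_0=4\alpha_\varepsilon+\varepsilon(6-8\alpha)+O(\varepsilon^2).\tag{5.2}
$$

We now rescale:
$$
\rho^2=\varepsilon y,\qquad \lambda=\varepsilon\hat\lambda,\qquad S=\varepsilon s,\qquad s=z^2\sigma .
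$$
Here $\sigma$ is a power series in $\hat\lambda z^2$ with constant term $x_0^{-2}$. Prescribing $\sigma$ is equivalent to prescribing $X$. In the rest of this section, $O(\varepsilon^m)$ refers to each coefficient of a series in $\hat\lambda$. Let $H$ denote the operator $z^\nu\mapsto H_\nu z^\nu$.

### 5.2. The limiting equation

**Lemma 5.2.** *Suppose that the coefficients of $\sigma$ stay bounded as $\varepsilon\to0$. Then on the surface $\mathcal B=2\varepsilon\,\mathcal N(s)+O(\varepsilon^2)$, where*
$$
\mathcal N(s)=\big(H-\tfrac32\big)s+\tfrac12s\log\sigma-\alpha\Big(\tfrac18(s^2)''+\tfrac14ss''-2s\Big)+3\alpha^2\hat\lambda s^2 .
$$

*Proof.* *Step 1: bounds.* We claim that inside the body
$$
U=O(1),\qquad U_y=O(\varepsilon),\qquad w=O(\varepsilon),\qquad b-1=O(\varepsilon^3),\qquad E-1=O(\varepsilon^3),\tag{5.3}
$$
and that the exterior constants satisfy
$$
u_\nu=\lambda\,O(\varepsilon),\qquad \chi_\nu=\lambda^{3/2}\Omega\,O(\varepsilon^2).\tag{5.4}
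$$

We first record what (5.4) implies in the exterior. Near the surface, $1-x^2$ is comparable to $\varepsilon$, and
$$\Lambda=\Lambda_0-\tfrac12\log(y/z^2)+O(\varepsilon)=O(\varepsilon^{-1}).$$
Also $\lambda^{3/2}\Omega=O(\varepsilon)$. By Lemma 4.1(1), each factor $u_\nu$ in a monomial contributes $O(\varepsilon)$, and each factor $\chi_\nu$ contributes $O(\varepsilon^2)$. The operator $(1-x^2)\partial_x$ gains one power of $\varepsilon$ on polynomials in $x$ and $\Lambda$.

It follows that $u$ differs from its linear part by $O(\varepsilon^4)$, and that $\mathfrak a=O(\varepsilon^3)$. Let $U^{\rm lin}$ be the linear part of $u/\lambda$. By (4.2),
$$
U=U^{\rm lin}+O(\varepsilon^3),\qquad w=O(\varepsilon),\tag{5.5}
$$
and these two estimates persist after applying $(1-x^2)\partial_x$. Moreover, $U^{\rm lin}$ and $\partial_xU^{\rm lin}$ are $O(1)$.

We now prove (5.3) and (5.4) by induction on the order in $\hat\lambda$. The quantities $V$ and $\varpi$ are $O(1)$, so the bounds on $b$ and $E$ follow from (4.3). The right-hand sides for $\Delta_3U$ and $\Delta_5w$ are $O(1)$. Since
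$$
\varepsilon\Delta_3=4\partial_y\,y\,\partial_y+\varepsilon\partial_z^2,\qquad \varepsilon\Delta_5=4(y\partial_y^2+2\partial_y)+\varepsilon\partial_z^2,
$$
the particular solutions that vanish on the axis are $O(\varepsilon)$.

The jumps to be removed are therefore $O(1)$ for $(U,U_x)$ and $O(\varepsilon)$ for $(w,\varepsilon w_x)$. With the unknowns scaled as in (5.3) and (5.4), the matrices of the matching systems are
$$
\begin{pmatrix}P_\nu&\varepsilon Q_\nu\\ P_\nu'&\varepsilon Q_\nu'\end{pmatrix},\qquad \begin{pmatrix}P_\nu'&\varepsilon Q_\nu'\\ \varepsilon P_\nu''&\varepsilon^2Q_\nu''\end{pmatrix},
$$
evaluated at $x_0$. Their entries are bounded. By (2.1), their determinants have moduli $1$ and $\nu(\nu+1)$. So their inverses are bounded. Since $\partial_y(r^\nu P_\nu)=O(\varepsilon)$, this closes the induction.

*Step 2: the potential.* Write $U^{\rm lin}=-2\varepsilon\sum f_\nu r^\nu Q_\nu(x)$ and $f(z)=\sum f_\nu z^\nu$. We have $\sum f_\nu r^\nu P_\nu=f-\frac14\varepsilon yf''+O(\varepsilon^2)$. Hence
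$$
U^{\rm lin}=2\alpha_\varepsilon\big(f-\tfrac14\varepsilon yf''\big)+\varepsilon\big(f\log(y/z^2)+2Hf\big)+O(\varepsilon^2).\tag{5.6}
$$
By (2.4) and (5.3), the interior potential satisfies
$$
\Delta_3U=4+4\varepsilon\hat\lambda(2V+3\varpi-2U)+O(\varepsilon^2).
$$

For $0<y\le s$, set $\Theta=(U^{\rm lin}-U)/\varepsilon$, where $U$ is the interior potential. Then
$$4(y\Theta_y)_y+\varepsilon\Theta_{zz}=-\Delta_3U .$$
At $y=0$ the function $\Theta$ has only a logarithmic singularity, and $y\Theta_y\to f$. By (5.5) and the matching conditions, $\Theta$ and $\Theta_y$ are $O(\varepsilon^2)$ at $y=s$. Integrating in $y$ gives
$$
4f=\int_0^s\Delta_3U\,dy+\varepsilon\Big(\int_0^s\Theta\,dy\Big)''+O(\varepsilon^2).
$$

Modulo $O(\varepsilon)$, we obtain in turn
$$
f=s,\qquad \Theta=s\log(y/s)-(y-s),\qquad U=2\alpha s,\qquad V=4\alpha y,\qquad \varpi=2\alpha(y-s).
$$
To this order, $\int_0^s\Theta\,dy=-\frac12s^2$ and $\int_0^s(2V+3\varpi-2U)\,dy=-3\alpha s^2$. Therefore
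$$
f=s-\varepsilon\big(\tfrac18(s^2)''+3\alpha\hat\lambda s^2\big)+O(\varepsilon^2).\tag{5.7}
$$

*Step 3: the boundary equation.* On the surface,
$$
\mathcal B=U-\tfrac12\varepsilon\kappa_0s\,(1-4\lambda U)-\tfrac14\lambda V^2+O(\varepsilon^2)=U-\tfrac12\varepsilon\kappa_0s+12\alpha^2\varepsilon\hat\lambda s^2+O(\varepsilon^2).
$$
Insert (5.2), (5.6) at $y=s$, and (5.7). The terms $2\alpha_\varepsilon s$ cancel, and what remains is $2\varepsilon\mathcal N(s)+O(\varepsilon^2)$. ∎

### 5.3. A positive recursion

Put $Z=-3\alpha^2\hat\lambda z^2$.

**Lemma 5.3.** *Let $\sigma$ be a power series in $Z$ with constant term $1$, and suppose that $\mathcal N(z^2\sigma)=z^2\,O(Z^l)$. Then the coefficient of $z^2Z^l$ in $\mathcal N(z^2\sigma)$ is strictly negative.*

*Proof.* We change the unknown to
$$v=1-1/\sigma=\sum_{j\ge1}v_jZ^j ,$$
a substitution familiar from Kaluza's sign criterion for reciprocal power series. Write $\phi=\log\sigma=\sum_{m\ge1}v^m/m$ and $\vartheta=Z\partial_Z$. Let $\sigma_{[t]}=\sigma(t^2Z)$ and $v_{[t]}=v(t^2Z)$.

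We multiply $\mathcal N$ by $z^2/s^2$ and treat its terms separately. For the nonlocal term we use
$$
\big(H-\tfrac32\big)s=z^2\int_0^1(\sigma-\sigma_{[t]})\frac{t^2\,dt}{1-t},\qquad \frac{\sigma-\sigma_{[t]}}{\sigma^2}=(v-v_{[t]})-\sigma_{[t]}(v-v_{[t]})^2 .
$$
For the logarithmic and differential terms we use
$$
\frac{\log\sigma}{\sigma}=v-\sum_{m\ge2}\frac{v^m}{m(m-1)},\qquad \frac{z^2}{s^2}\Big(\tfrac18(s^2)''+\tfrac14ss''-2s\Big)=2v+(2\vartheta^2+5\vartheta)\phi+3(\vartheta\phi)^2 .
$$
Altogether,
$$
\frac{z^2}{s^2}\,\mathcal N=\sum_{j\ge1}d_jv_jZ^j-\mathcal G,
$$
where
$$
\mathcal G=Z+\frac12\sum_{m\ge2}\frac{v^m}{m(m-1)}+\int_0^1\sigma_{[t]}(v-v_{[t]})^2\frac{t^2\,dt}{1-t}+\alpha\Big((2\vartheta^2+5\vartheta)(\phi-v)+3(\vartheta\phi)^2\Big).
$$

We have $\sigma_{[t]}=\sum_{m\geq0}v_{[t]}^m$ and $v-v_{[t]}=\sum_j(1-t^{2j})v_jZ^j$. So the coefficient $\mathcal G_j$ of $Z^j$ is a polynomial in $v_1,\dots,v_{j-1}$ with non-negative coefficients. Moreover $\mathcal G_1=1$, and for $j\ge2$ the polynomial $\mathcal G_j$ contains $v_1^j$ with a positive coefficient.

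By (5.1) and induction, $v_j=\mathcal G_j/d_j>0$ for $j<l$. Since $d_l=0$, the coefficient at order $l$ is $-\mathcal G_l<0$. ∎

*Proof of Proposition 5.1.* Let $\sigma$ be the series produced by Proposition 4.2. Let $j<l$, and suppose that its coefficients of order less than $j$ converge as $\varepsilon\to0$.

By (2.3), the coefficient of $\hat\lambda^jz^{2j+2}$ in $\mathcal B$ is affine in the $j$-th coefficient of $\sigma$, with slope $2\varepsilon(d_j+O(\varepsilon))$. By Lemma 5.2, its constant part divided by $\varepsilon$ converges. Since $d_j\ne0$, the $j$-th coefficient of $\sigma$ converges too.

The limit series satisfies the hypothesis of Lemma 5.3. At order $l$, the coefficient of $\mathcal B$ does not depend on the $l$-th coefficient of $\sigma$, because $D_n=0$. Lemmas 5.2 and 5.3 then show that $\varepsilon^{l-1}\mathfrak c(\xi_0,\mathcal L(\xi_0))$ has a non-zero limit. So $\mathfrak c(\xi,\mathcal L(\xi))\not\equiv0$, as required. ∎

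**Remark 5.4.** The first step of the recursion gives a surface displacement $\delta x=3\alpha^2\lambda z^2/(2d_1)$, with $d_1=\frac{13}{12}-9\alpha$. This agrees with the corresponding limit of the explicit first-order coefficient $S_{22}$ in [12, §6.1].

## 6. Breakdown of the bifurcation diagram

### 6.1. Return to isothermal coordinates

**Lemma 6.1.** *For $\xi_0$ near $\xi_l$ and $\lambda$ small, there are parameters $(A,h,\kappa,C)$, smooth in $(\lambda,\xi_0)$, which reduce at $\lambda=0$ to those of the spheroid $\xi_0$ and satisfy*
$$
\mathcal F(\lambda,A,h,\kappa,C)=\lambda^l(1+\xi_0^2)^{-n/2}\,\mathfrak c(\xi_0,\operatorname{arccot}\xi_0)\,P_n+O(\lambda^{l+1}).
$$

*Proof.* Apply Proposition 4.2 with $L_0=\operatorname{arccot}\xi_0$ and $a>0$. The exterior coefficients are then smooth, with $U=O(r^{-1})$ and $w=O(r^{-3})$. Define $E$ outside by integrating (2.8), with $E=1$ on the axis.

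On the surface $b=1$, and $db=O(\lambda^{l+2})$ because $\varpi=O(\lambda^l)$ there. By (2.8), $d\log E$ is therefore continuous across the surface modulo $\lambda^{l+1}$. So is $E$, which equals $1$ at the poles on both sides.

Choose a smooth family of diffeomorphisms that map the ellipse $\xi=\xi_0$ onto the truncated surface. We take them to respect the symmetries, and to equal the identity at $\lambda=0$ and outside a compact set. Pull back $U,w,W,\gamma$ and truncate their Taylor series after order $l$. The resulting fields are $C^1$ and piecewise smooth. They satisfy (2.4)–(2.7) and the axis condition up to $O(\lambda^{l+1})$.

The conformal class of this metric $\gamma$ is $C^{1,1}$, piecewise smooth, close to the Euclidean class, and equal to it outside a compact set. The principal solution of the Beltrami equation provides isothermal coordinates
$$(\tilde\rho,\tilde z)=(\rho,z)+O(1/r)$$
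that respect the symmetries. By Schauder theory and the implicit function theorem, they are $C^{2,\theta}$, piecewise smooth, and smooth in the parameters.

In these coordinates, $B=W/\tilde\rho$ and $\zeta$ are $C^1$ and piecewise smooth, and $B-1$ and $\zeta$ are $O(r^{-2})$. At $\lambda=0$ the equatorial radius is $a\sqrt{1+\xi_0^2}$. We can therefore choose $a=a(\lambda,\xi_0)$ so that it equals $1$. The surface then defines $A$ and $h\in\mathcal X$.

The fields solve (3.1), with its normalization, up to $O(\lambda^{l+1})$ in the spaces of Section 3.2. Since the linearization is invertible, they differ from the exact fields of Proposition 3.3 by $O(\lambda^{l+1})$. The surface value of $\mathcal B$ is a scalar, and $\mathsf P_n(Y)=a^nP_n(\eta)$ at $\lambda=0$. This gives the stated formula. ∎

### 6.2. Proof of Theorem 3.1

It remains to prove (2) and (3). We use $\xi$ in place of $A$, and let $\beta$ be the $P_n$ coefficient of $h$.

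By Proposition 3.4, near $(\lambda,\xi,\beta)=(0,\xi_l,0)$ we can solve all the components of $\mathcal F=0$ except the one along $P_n$. This gives $(h,\kappa,C)$ as analytic functions of $(\lambda,\xi,\beta)$. Let $\Gamma(\lambda,\xi,\beta)$ be the remaining $P_n$ coefficient of $\mathcal F$. The nearby stars are exactly the zeros of $\Gamma$.

The Maclaurin spheroids are solutions, so by (3.2),
$$
\Gamma(0,\xi,0)=0,\qquad \partial_\beta\Gamma(0,\xi,0)=4\xi D_n(\xi).
$$
Since $\xi_l$ is a simple zero of $D_n$, the function $\Gamma(0,\cdot,\cdot)$ has a non-degenerate saddle at $(\xi_l,0)$. The analytic Morse lemma with a parameter gives coordinates $(t_1,t_2)$, depending analytically on $\lambda$, in which
$$
\Gamma=t_1t_2-\delta(\lambda),\qquad \delta(0)=0 .
$$
We label them so that, at $\lambda=0$, the line $t_2=0$ is the line $\beta=0$.

Now consider the approximate solutions of Lemma 6.1. All the components of $\mathcal F$ other than $P_n$ are $O(\lambda^{l+1})$. These points therefore lie within $O(\lambda^{l+1})$ of the reduced manifold. At their coordinates $(\xi,\beta)$,
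$$
\Gamma=\lambda^l(1+\xi_0^2)^{-n/2}\,\mathfrak c(\xi_0,\operatorname{arccot}\xi_0)+O(\lambda^{l+1}).
$$

At $\lambda=0$ we have $(\xi,\beta)=(\xi_0,0)$, and $t_1$ has a simple zero at $\xi_0=\xi_l$. So we can choose $\xi_0=\xi_l+O(\lambda)$ such that $t_1=0$. For this choice $\Gamma=-\delta(\lambda)$. Hence
$$
\delta(\lambda)=\delta_l\lambda^l+O(\lambda^{l+1}),\qquad \delta_l=-(1+\xi_l^2)^{-n/2}\,\mathfrak c(\xi_l,\operatorname{arccot}\xi_l).
$$
By Proposition 5.1, $\delta_l\neq0$. This proves (2).

For (3), solve $t_2=0$ as $\beta=\beta^0(\lambda,\xi)$. This function is analytic near $(0,\xi_l)$, and $\Gamma(\lambda,\xi,\beta^0)=-\delta(\lambda)$. For fixed $\xi\ne\xi_l$, the star in (1) therefore satisfies
$$
\beta(\lambda,\xi)=\beta^0(\lambda,\xi)+\frac{\delta_l}{4\xi D_n(\xi)}\,\lambda^l+O(\lambda^{l+1}).
$$
The coefficients of $\beta$ of order less than $l$ are analytic at $\xi_l$, and the coefficient of order $l$ has a simple pole. All the other unknowns are analytic functions of $(\lambda,\xi,\beta)$, so their coefficients of order less than $l$ are analytic too. This completes the proof. ∎

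## 7. Conclusions

Every axisymmetric bifurcation on the Maclaurin sequence becomes imperfect in general relativity. At the $l$-th point the imperfection is absent from the first $l-1$ post-Newtonian orders and present at the $l$-th. The barriers used in [2] to define the classes of relativistic figures of equilibrium therefore exist, for all $l$, near the Newtonian limit.

Two questions remain. The transcendence argument does not give the sign of $\delta_l$, which decides which half of the bifurcating branch is attached to the less flattened spheroids. Our result is also local: it does not exclude a connection between two classes far from the Maclaurin sequence, although the computations in [2] show none.
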